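\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Hi}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{One-particle states and scattering states\\
in Nelson's massless model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Pizzo's construction of dressed
one-particle states and of scattering states in the massless Nelson model at
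small coupling. The spectral analysis rests on one inequality: on vectors
orthogonal to the vacuum, the dressed hamiltonian exceeds its ground energy by a
multiple of the energy of the softest meson. This replaces the multiscale
iteration, and it also proves the convexity of the mass shell that Pizzo assumed.
In the scattering theory we label the meson cloud by $x/t$. The approximating
vectors then have constant norm, and H\"older continuity of the ground states
is enough for their convergence.
\end{abstract}

\section*{Introduction}

Nelson's model \cite{Ne} couples a non-relativistic particle, the nucleon, to a
scalar field whose quanta are called mesons. If the mesons are massless and the
interaction has no infrared regularization, the hamiltonians at fixed total
momentum have no ground state in Fock space \cite{Fr}. Pizzo \cite{Pi} (see
\cite{Pi03,Pi05} for the published versions) overcame this in two steps. He
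proved that the ground states with an infrared cut-off converge after a coherent
transformation. He then built scattering states from them, assuming a lower bound
on the curvature of the mass shell, his hypothesis B1.

Bounds of the type B1 were later obtained by the renormalization group \cite{Ch},
by iterated perturbation theory \cite{FP}, and by a convergent expansion of the
ground energy \cite{AH}. The simplest construction of scattering states that we
know is that of Beaud, Dybalski and Graf \cite{BDG}. It takes as input the
analyticity theorem of \cite{AH}, the convergence theorem of \cite{Pi03}, and the
multiscale estimates of \cite{DP2,DP3} on two momentum derivatives of the ground
states. Hasler, Hinrichs and Siebert \cite{HHS} gave a simple compactness proof
that dressed ground states exist, at any coupling and for almost every momentum
in the physical range. That argument gives neither a rate nor continuity in the
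momentum, and scattering theory needs both.

Here the spectral and scattering results of \cite{Pi}, together with B1, are
derived from standard operator theory. None of the results just mentioned is
used. The argument differs from earlier ones in two respects.
\begin{itemize}
\item We decompose a Fock vector according to its \emph{softest} meson. One
commutator estimate then gives an operator inequality (Lemma \ref{soft}) that
treats all infrared scales at once. The gap, hypothesis B1, the convergence of
the ground states and their H\"older continuity all follow from it, with no
induction and no expansion.
\item We evaluate the velocity label of the meson cloud at $x/t$. The dressing
is then unitary, so the norm of the approximating vector needs no analysis. We
never differentiate a ground state to prove its propagation estimates.
\end{itemize}

Several ingredients are borrowed. The coherent transformation and the
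pull-through formula go back to \cite{Fr}. The canonical form of the transformed
hamiltonian, the cell partition, and the comparison of $x/t$ with $\nabla E$ are
from \cite{Pi}, where a cloud labelled by the mean velocity is the guiding
heuristic (see also \cite{CFP}). The pull-through formula is combined with the
second derivative of the energy in \cite{HHS}. The Weyl operator and phase in
\eqref{Y} are modelled on those of \cite{BDG}, which have $\nabla E(P)$ where we
put $x/t$. Modifiers depending on $x/t$ are familiar in long-range potential
scattering \cite{Ya}. The operator that removes the softest meson is the adapted
gradient of quantum stochastic calculus \cite{AL}, with frequency in place of
time. We are not aware of an earlier appearance of Lemma \ref{soft}.

\subsection*{Definition of the model}

Let $\F$ be the boson Fock space over $L^2(\R^3)$, with vacuum $\Omega$, and let
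$N=d\Gamma(1)$, $H_f=d\Gamma(|k|)$, $P_f=d\Gamma(k)$. Let $Q_r$ be the projection
onto the subspace $\F_r^+$ in which every meson has $|k|\ge r$. Scalar products
are antilinear in the first entry. We write
\[
A(F)=a^\dagger(F)+a(F),\qquad W(F)=e^{a^\dagger(F)-a(F)},\qquad
\|\xi\|_N=\|(N+1)^{1/2}\xi\|.
\]
Fix a mass $m>0$ and an ultraviolet cut-off $\kappa>0$. For $0\le\sigma\le\kappa$
and $g>0$ put $v_\sigma(k)=g(2|k|)^{-1/2}\one_{\sigma\le|k|\le\kappa}$. On
$\Hi=L^2(\R^3_x;\F)$ and on $\F$, respectively, define
\[
H_\sigma=\frac{p^2}{2m}+H_f+A(e^{-ik\cdot x}v_\sigma),\qquad
H_{P,\sigma}=\frac{(P-P_f)^2}{2m}+H_f+A(v_\sigma).
\]
The hamiltonian of the model is $H=H_0$. We use the following standard facts.

\smallskip
(i) $\|A(F)\xi\|\le2\|(1+|k|^{-1/2})F\|\,\|(H_f+1)^{1/2}\xi\|$. Hence $H_\sigma$
is self-adjoint on $D(p^2)\cap D(H_f)$, and $H_{P,\sigma}$ is self-adjoint on
$D(P_f^2)\cap D(H_f)$ with form domain $\mathcal Q=D(P_f)\cap D(H_f^{1/2})$. The
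space $\mathcal D$ of finite-meson vectors with compactly supported wave
functions is a core for $H_{P,\sigma}$. If $F\in L^2$ has compact support, $W(F)$
preserves these operator and form domains.

(ii) $W(F)^*a(k)W(F)=a(k)+F(k)$ and $W(F)W(F')=e^{-i\Im(F,F')}W(F+F')$.
Consequently
\begin{equation}\label{weyl}
\|W(F)\xi\|_N\le(1+\|F\|)\|\xi\|_N,\qquad
\|(W(F)-W(F'))\xi\|\le2\|F-F'\|\,\|\xi\|_N,
\end{equation}
the second bound holding whenever $(F,F')$ is real.

(iii) The map $(U\Xi)(x)=(2\pi)^{-3/2}e^{-iP_f\cdot x}\int e^{iP\cdot x}\Xi(P)\,dP$
is unitary from $L^2(\R^3_P;\F)$ onto $\Hi$. It commutes with $N$, and
\[
U^*H_\sigma U=\int^\oplus H_{P,\sigma}\,dP,\qquad
e^{iq\cdot x}U\Xi=U\,\Xi(\cdot-q),\qquad UW(F)=W(e^{-ik\cdot x}F)U.
\]

\subsection*{Main results}

Fix $0<\nu<1$ and put $\Sigma=\{|P|\le\nu m\}$ and $\nu_1=(1+\nu)/2$. In
\cite{Pi} the mass is large and $\nu=m^{-1/2}$. For $\sigma>0$ let
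$E_\sigma(P)=\inf\spec H_{P,\sigma}$. For $|u|\le\nu_1$ let
\[
\omega_u(k)=|k|-k\cdot u,\qquad f_{u,\sigma}=v_\sigma/\omega_u .
\]
All three theorems hold for $0<g\le g_0(m,\kappa,\nu)$. The first contains the
gap, convergence and regularity results of \cite[Theorems 1.5, 2.3bis, 3.2,
3.4]{Pi}, stated for normalized vectors. Its part (b) implies B1.

\begin{main}\label{A}
Let $P,P'\in\Sigma$ and $\sigma,\sigma'\in(0,\kappa]$. The constants below depend
only on $m,\kappa,\nu$.
\begin{itemize}
\item[(a)] $E_\sigma(P)$ is a simple eigenvalue of $H_{P,\sigma}|_{\F_\sigma^+}$,
with gap at least $(1-\nu-Cg)\sigma$.
\item[(b)] $E_\sigma$ is smooth on $\Sigma$, and
$(1-Cg^2)/m\le\nabla^2E_\sigma\le1/m$.
\item[(c)] The phase of the normalized eigenvector $\psi_{P,\sigma}$ can be chosen
so that $\phi_{P,\sigma}=W(f_{\nabla E_\sigma(P),\sigma})\psi_{P,\sigma}$ satisfies
$(\Omega,\phi_{P,\sigma})>0$. Then $\|N^{1/2}\phi_{P,\sigma}\|\le Cg$, and
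\begin{gather*}
|E_\sigma-E_{\sigma'}|\le C|\sigma-\sigma'|,\qquad
|\nabla E_\sigma-\nabla E_{\sigma'}|\le C|\sigma-\sigma'|^{1/2},\\
\|\phi_{P,\sigma}-\phi_{P',\sigma'}\|\le
Cg^{1/2}\big(|P-P'|^{1/4}+|\sigma-\sigma'|^{1/8}\big).
\end{gather*}
\end{itemize}
\end{main}

Thus the limits $E=E_0$ and $\phi_P=\phi_{P,0}$ exist as $\sigma\to0$, and the
estimates in (c) extend to $\sigma=0$.

To state the scattering results, fix $0<\kappa_1\le\kappa$ and let
$h_{u,\sigma}=f_{u,\sigma}\one_{|k|\le\kappa_1}$. For given $(x,t)$ define a
unitary operator on $\F$ by
\begin{equation}\label{Y}
Y_\sigma(u)=e^{i\theta_\sigma}W(y_\sigma),\quad
y_\sigma=e^{-i|k|t}h_{u,\sigma}-e^{-ik\cdot x}f_{u,\sigma},\quad
\theta_\sigma=\int h_{u,\sigma}^2\sin(|k|t-k\cdot x)\,dk .
\end{equation}
This makes sense for $\sigma=0$, since
$|e^{-i|k|t}-e^{-ik\cdot x}|\le|k|(|t|+|x|)$. Let $u_t(x)=x/t$ if $|x|\le\nu_1t$,
and $u_t(x)=0$ otherwise. Let $Y(t)$ be the unitary operator on $\Hi$ that acts
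as $Y_0(u_t(x))$ at the point $x$. For $G\in L^2(\Sigma)$ set
\begin{equation}\label{Psi}
\Phi_G(t)=U\big(e^{-itE}G\,\phi_{\cdot,0}\big),\qquad
\Psi_G(t)=e^{iHt}\,Y(t)\,\Phi_G(t).
\end{equation}
By construction $\|\Psi_G(t)\|=\|G\|$.

We also recall the approximating vector of \cite{Pi}. Call $G$ \emph{admissible}
if it is Lipschitz on a cube $V\subset\Sigma$, vanishes outside $V$, and vanishes
near $P=0$. Given $\alpha,\beta,\epsilon$, divide $V$ into $2^{3n}$ equal cubes
$\Gamma_j$, where $2^n\le t^\epsilon<2^{n+1}$. Put $\sigma=t^{-\beta}$, and let
$u_j$ be the value of $\nabla E_\sigma$ at the centre of $\Gamma_j$. Then
\begin{gather}
\psi_G(t)=e^{iHt}\sum_jW(e^{-i|k|t}h_{u_j,\sigma})\,
U\big(e^{i\gamma_\sigma(u_j,\nabla E_\sigma,t)}e^{-itE_\sigma}
\one_{\Gamma_j}G\,\psi_{\cdot,\sigma}\big),\label{pizzo}\\
\gamma_\sigma(u,u',t)=-g^2\int_1^td\tau\int_{S^2}\frac{dn}{1-n\cdot u}
\int_\sigma^{\tau^{-\alpha}}\cos\big(r\tau(1-n\cdot u')\big)\,dr.\notag
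\end{gather}
In \cite{Pi}, $\alpha=39/40$, $\beta=128$ and $\epsilon<1/112$. Part (b) of the
next theorem is therefore the main result there, \cite[Theorem 4.1]{Pi}, without
hypothesis B1.

\begin{main}\label{B}
\begin{itemize}
\item[(a)] For every $G\in L^2(\Sigma)$ the limit
$\Psi_G^\out=\lim_{t\to\infty}\Psi_G(t)$ exists, and $\|\Psi_G^\out\|=\|G\|$. If
$G$ is admissible, then $\|\Psi_G(t)-\Psi_G^\out\|\le Ct^{-1/20}$.
\item[(b)] Let $0<\alpha<1<\beta$ and $0<\epsilon<1/14$. There are $\rho>0$ and a
real Lipschitz function $\gamma_\infty$ on $\Sigma$ such that, for admissible $G$
and large $t$,
\[
\big\|\psi_G(t)-\Psi^\out_{e^{i\gamma_\infty}G}\big\|\le Ct^{-\rho}.
\]
\end{itemize}
\end{main}

The last theorem contains \cite[Theorems 5.1, 5.2, Corollary 5.3]{Pi}. For
$\mu\in C_0^\infty(\R^3\setminus0)$ and continuous $\Theta$ of compact support,
put
\[
W_t(\mu)=e^{iHt}W(e^{-i|k|t}\mu)e^{-iHt},\qquad
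\Theta_t=e^{iHt}\Theta(x/t)e^{-iHt}.
\]
Let $S(\tau,x_0)=e^{-i\tau H-ix_0\cdot(p+P_f)}$ be the space-time translations.

\begin{main}\label{C}
The limits $W^\out(\mu)\Psi_G^\out=\lim_{t\to\infty}W_t(\mu)\Psi_G^\out$ exist.
Let $\Hi^\out$ be the closed span of the vectors
$S(\tau,x_0)W^\out(\mu)\Psi_G^\out$. On $\Hi^\out$ the strong limits
$W^\out(\mu)$ and $\Theta^\out=\lim_{t\to\infty}\Theta_t$ exist, leave $\Hi^\out$
invariant, and commute with each other. Moreover:
\begin{itemize}
\item[(a)] $\Theta^\out W^\out(\mu)\Psi_G^\out
=W^\out(\mu)\Psi^\out_{\Theta(\nabla E)G}$.
\item[(b)] The $W^\out(\mu)$ are unitary and obey the Weyl relations. They evolve
freely: $e^{i\tau H}W^\out(\mu)e^{-i\tau H}=W^\out(e^{i|k|\tau}\mu)$.
\item[(c)] For each $\delta>0$, the map $\mu\mapsto W^\out(\mu)$ is strongly
continuous for the $L^2$ norm on the functions supported in $|k|\ge\delta$.
\end{itemize}
\end{main}

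Incoming states are obtained by the same proofs with $t\to-\infty$.

\part{Spectral analysis}

After the coherent transformation, the hamiltonian is a sum of two positive terms
and has a small ground energy. Removing the softest meson from a state lowers the
second term by the energy of that meson, and almost commutes with the first.
Section 1 turns this observation into an inequality. Section 2 combines the
inequality with the pull-through formula, and Section 3 uses it to compare ground
states. In this part $g\le1$, and the constants $C,c>0$ depend only on
$m,\kappa,\nu$.

\section{Construction of the ground states}

Let $P\in\Sigma$, $\sigma>0$, $|u|\le\nu_1$ and $f=f_{u,\sigma}$. Expanding the
square gives
\[
H_{P,\sigma}=\frac{(P_f-P+mu)^2}{2m}+d\Gamma(\omega_u)+A(v_\sigma)
+u\cdot P-\frac{mu^2}{2}.
\]
Since $W(f)a(k)W(f)^*=a(k)-f(k)$, the operator $W(f)H_{P,\sigma}W(f)^*$ differs
by a constant from
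\begin{equation}\label{T}
T=\frac{\Pi^2}{2m}+d\Gamma(\omega_u),\qquad
\Pi=P_f-A(kf)+\int kf^2\,dk+mu-P .
\end{equation}
Here $\Pi=W(f)(P_f-P+mu)W(f)^*$. Let $e=\inf\spec T\ge0$.

On $\Omega^\perp$, let $K$ be multiplication by $\min_i|k_i|$, the energy of the
softest meson. Define
\[
D_k=Q_{|k|}\,a(k).
\]
Almost every configuration of $n\ge1$ mesons has exactly one softest member.
Therefore, for $\xi\perp\Omega$ and any $\zeta$,
\begin{gather}
(\zeta,\xi)=\int(D_k\zeta,D_k\xi)\,dk,\qquad
\|K^{1/2}\xi\|^2=\int|k|\,\|D_k\xi\|^2dk=\int_0^\infty\|Q_r\xi\|^2dr,\label{D1}\\
(\xi,d\Gamma(\omega_u)\xi)
=\int\big(D_k\xi,[d\Gamma(\omega_u)+\omega_u(k)]D_k\xi\big)\,dk.\label{D2}
\end{gather}
In particular $\int\|D_k\zeta\|^2dk\le\|\zeta\|^2$ for every $\zeta$.

\begin{lemma}\label{soft}
For all $\xi\in\mathcal Q$ with $\xi\perp\Omega$,
\[
(\xi,(T-e)\xi)\ \ge\ \big(1-|u|-C\sqrt e\,\big)\,\|K^{1/2}\xi\|^2 .
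\]
\end{lemma}

\begin{proof}
Both sides are continuous in the form norm, so we may take $\xi\in\mathcal D$.
We first show that $\rho_k=D_k\Pi\xi-\Pi D_k\xi$ satisfies
\begin{equation}\label{comm}
\int\|\rho_k\|^2\,\frac{dk}{|k|}\le C\|K^{1/2}\xi\|^2 .
\end{equation}
The term $P_f$ of $\Pi$ contributes $kD_k\xi$, which obeys \eqref{comm} by
\eqref{D1}. Let $F$ be a component of $kf$, so that $|F(k)|\le C|k|^{-1/2}$. Put
$r=|k|$ and $F_r(q)=F(q)\one_{|q|<r}$. The projection $Q_r$ commutes with
$A(F-F_r)$, and $Q_ra^\dagger(F_r)=a(F_r)Q_r=0$. Hence
\[
D_kA(F)\xi-A(F)D_k\xi
=F(k)Q_r\xi+\int_{|q|<r}F(q)\,D_kD_q\xi\,dq-a^\dagger(F_r)D_k\xi .
\]
The squared norms of the three terms are at most
\[
\frac Cr\,\|Q_r\xi\|^2,\qquad
Cr\int|q|\,\|D_kD_q\xi\|^2dq,\qquad
Cr^2\|D_k\xi\|^2 .
\]
For the second we used Cauchy--Schwarz and $\int|F_r|^2|q|^{-1}dq\le Cr$. For the
third we used $\|a^\dagger(F_r)D_k\xi\|=\|F_r\|\,\|D_k\xi\|$. By \eqref{D1}, the
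integral of each against $dk/|k|$ is at most $C\|K^{1/2}\xi\|^2$. This proves
\eqref{comm}.

For any vectors and any $s>0$ one has
$\|y+z\|^2\ge(1+s)^{-1}\|y\|^2-s^{-1}\|z\|^2$. Taking $s=\lambda|k|$ with
$\lambda>0$ gives
\[
\|\Pi\xi\|^2\ge\int\|\Pi D_k\xi+\rho_k\|^2dk
\ge\int\frac{\|\Pi D_k\xi\|^2}{1+\lambda|k|}\,dk-\frac C\lambda\|K^{1/2}\xi\|^2 .
\]
Divide by $2m$ and add \eqref{D2}. Since $T\ge e$ and
$(1+\lambda|k|)^{-1}\ge1-\lambda|k|$, we obtain
\begin{align*}
(\xi,T\xi)&\ge\int\Big[\frac{(D_k\xi,TD_k\xi)}{1+\lambda|k|}
+\omega_u(k)\|D_k\xi\|^2\Big]dk-\frac C\lambda\|K^{1/2}\xi\|^2\\
&\ge e\|\xi\|^2+\Big(1-|u|-\lambda e-\frac C\lambda\Big)\|K^{1/2}\xi\|^2 .
\end{align*}
Optimizing over $\lambda$ finishes the proof.
\end{proof}

We need one more elementary bound. Let $T(q)$ be $T$ with $\Pi$ replaced by
$\Pi+q$. For a unit vector $\xi$, the triangle inequality gives
$(\xi,T(q)\xi)^{1/2}\ge(\xi,T\xi)^{1/2}-|q|/\sqrt{2m}$. So on any subspace, and
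for any $e'\ge0$,
\begin{equation}\label{shift}
T\ge e'\quad\Longrightarrow\quad T(q)\ge e'-|q|\sqrt{2e'/m}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}(a)]
The operator $W(f)$ preserves $\F_\sigma^+$, so we may work with $T$. Let
$e^+=\inf\spec T|_{\F_\sigma^+}$. Then
\begin{equation}\label{esmall}
e\le e^+\le(\Omega,T\Omega)\le C\big(g^2+|u-P/m|^2\big).
\end{equation}
Take $u=P/m$. Write $\F$ as the tensor product of $\F_\sigma^+$ and the Fock
space over $|k|<\sigma$. If the mesons in the latter have momenta
$k_1,\dots,k_n$, then $T$ acts on $\F_\sigma^+$ as
$T(\sum k_i)+\sum\omega_u(k_i)$. By \eqref{shift} this is at least $e^+$ for
small $g$. Hence $e=e^+$.

On $\F_\sigma^+\cap\Omega^\perp$ we have $K\ge\sigma$, so Lemma \ref{soft} gives
$T\ge e+(1-\nu-Cg)\sigma$ there. This subspace has codimension one in
$\F_\sigma^+$. The min-max principle gives (a).
\end{proof}

By analytic perturbation theory on $\F_\sigma^+$, the function $E_\sigma$ is
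smooth and
\[
m\nabla E_\sigma(P)=P-(\psi_{P,\sigma},P_f\psi_{P,\sigma}).
\]
With $u=P/m$, the last expectation is that of $\Pi$ in the ground state of $T$.
Its modulus is at most $\sqrt{2me}\le Cg$. Thus $|\nabla E_\sigma(P)-P/m|\le Cg$.

\emph{From now on we take $u=\nabla E_\sigma(P)$ in \eqref{T}}, and write
$\psi=\psi_{P,\sigma}$ and $\phi=W(f)\psi$. By \eqref{esmall}, the gradient
formula and Lemma \ref{soft},
\begin{equation}\label{facts}
T\phi=e\phi,\qquad e\le Cg^2,\qquad(\phi,\Pi\phi)=0,\qquad
T-e\ge cK\ \text{ on }\Omega^\perp .
\end{equation}
The last inequality shows that $(\Omega,\phi)\ne0$. We choose the phase so that
$(\Omega,\phi)>0$. Subtracting a multiple of $\phi$ from a vector does not change
the form of $T-e$. So for every $\eta\in\mathcal Q$,
\begin{equation}\label{poinc}
\tilde\eta:=\eta-\frac{(\Omega,\eta)}{(\Omega,\phi)}\,\phi\ \perp\ \Omega,\qquad
\|K^{1/2}\tilde\eta\|^2\le C\,(\eta,(T-e)\eta).
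\end{equation}
We shall pair this with the following consequence of \eqref{D1}:
\begin{equation}\label{dual}
|(\zeta,\xi)|\le\|\zeta\|_-\,\|K^{1/2}\xi\|\quad\text{for }\xi\perp\Omega,
\qquad\text{where }\ \|\zeta\|_-^2:=\int\|a(k)\zeta\|^2\frac{dk}{|k|}.
\end{equation}

\section{Ground states of the transformed hamiltonians}

The quantity to be controlled is
\[
X=\sum_{i=1}^3\|(T-e)^{-1/2}\Pi_i\phi\|^2 .
\]
It is finite, because $\Pi_i\phi$ lies in $\F_\sigma^+$ and is orthogonal to
$\phi$, and $T$ has a gap on $\F_\sigma^+$. The pull-through formula bounds the
soft mesons in terms of $X$. Inequality \eqref{poinc} bounds $X$ in terms of the
soft mesons. Together they bound both.

\begin{lemma}\label{pull}
For almost every $k$ we have $\|a(k)\psi\|\le Cv_\sigma(k)/|k|$, and
$a(k)\phi=0$ if $|k|>\kappa$. Moreover
\[
\|\phi\|_-^2+\sum_i\|\Pi_i\phi\|_-^2\le Cg^2(1+X).
\]
\end{lemma}

\begin{proof}
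The commutation relations give
$a(k)H_{P,\sigma}=(H_{P-k,\sigma}+|k|)a(k)+v_\sigma(k)$. Testing on a countable
core in $\mathcal D$, we get the pull-through formula
\begin{equation}\label{pt}
\big(H_{P-k,\sigma}+|k|-E_\sigma(P)\big)a(k)\psi=-v_\sigma(k)\psi
\qquad\text{for a.e. }k.
\end{equation}
Conjugation by $W(f)$ turns the operator on the left into
\[
B_k=T(k)-e+\omega_u(k)=T-e+\omega_u(k)+\frac{k\cdot\Pi}{m}+\frac{k^2}{2m}.
\]
By \eqref{shift} and \eqref{facts}, $B_k\ge c|k|$. This proves the first claim.
Since $a(k)\phi=W(f)(a(k)+f(k))\psi$ and $v_\sigma=\omega_uf$, formula \eqref{pt}
becomes
\begin{equation}\label{pt2}
a(k)\phi=B_k^{-1}z_k,\qquad
z_k=\frac{f(k)}m\Big(k\cdot\Pi+\frac{k^2}2\Big)\phi .
\end{equation}
This vanishes for $|k|>\kappa$. Also $\|z_k\|\le C|k|f(k)\le Cg|k|^{-1/2}$.

Let $|k|\le\kappa$. If $B_ky=z$, then
\begin{equation}\label{kin}
\|(\Pi+k)y\|^2\le2m\,(y,T(k)y)\le2m\big(\|y\|\,\|z\|+e\|y\|^2\big).
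\end{equation}
Hence $\|(\Pi+k)B_k^{-1}\|\le C/|k|$. The difference $B_k-(T-e+|k|)$ equals
$k\cdot(\Pi+k)/m$ plus a number of size $O(|k|)$. Therefore
$\|(T-e+|k|)B_k^{-1}\|\le C$. Taking adjoints, we get
$\|B_k^{-1}z\|\le C\|(T-e+|k|)^{-1}z\|$. With \eqref{pt2} this gives
\[
\|a(k)\phi\|^2\le\frac{Cg^2}{|k|}\Big(1+\sum_i\|(T-e+|k|)^{-1}\Pi_i\phi\|^2\Big).
\]
Now use the spectral theorem and $\int_0^\infty(\lambda+r)^{-2}dr=1/\lambda$:
\[
\|\phi\|_-^2\le Cg^2\int_0^\kappa
\Big(1+\sum_i\|(T-e+r)^{-1}\Pi_i\phi\|^2\Big)dr\le Cg^2(1+X).
\]
Finally, $a(k)\Pi\phi=(\Pi+k)a(k)\phi-kf(k)\phi$. By \eqref{kin},
\[
\|a(k)\Pi\phi\|^2\le C\|a(k)\phi\|^2+Cg^2|k|^{-1}\one_{|k|\le\kappa}.
\]
Integration against $dk/|k|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(b)]
Let $\eta=(T-e)^{-1}\Pi_i\phi$ and $X_i=(\eta,(T-e)\eta)$. Since
$\Pi_i\phi\perp\phi$, the bounds \eqref{poinc} and \eqref{dual} give
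\[
X_i=(\Pi_i\phi,\eta)=(\Pi_i\phi,\tilde\eta)\le C\,\|\Pi_i\phi\|_-\,X_i^{1/2}.
\]
Thus $X\le C\sum_i\|\Pi_i\phi\|_-^2\le Cg^2(1+X)$. As $X$ is finite, for small
$g$ we conclude that
\begin{equation}\label{unif}
X\le Cg^2,\qquad\|\phi\|_-\le Cg .
\end{equation}
For a unit vector $n$, second order perturbation theory gives
\[
(n\cdot\nabla)^2E_\sigma=\frac1m-\frac2{m^2}\,\|(T-e)^{-1/2}\,n\cdot\Pi\phi\|^2 ,
\]
and (b) follows.
\end{proof}

We take $g$ so small that $\nabla^2E_\sigma\ge1/(2m)$. By rotation invariance
$\nabla E_\sigma(0)=0$. Hence, on $\Sigma$,
\begin{equation}\label{bilip}
\frac{|P-P'|}{2m}\le|\nabla E_\sigma(P)-\nabla E_\sigma(P')|\le\frac{|P-P'|}m,
\qquad\frac{|P|}{2m}\le|\nabla E_\sigma(P)|\le\nu .
\end{equation}

\section{Convergence and spectral regularity}

A change of $\sigma$ and a change of $P$ are both small perturbations of the form
$T$. One application of \eqref{poinc} handles the two together.

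\begin{proof}[Proof of Theorem \ref{A}(c)]
By Lemma \ref{pull} and \eqref{unif},
$\|N^{1/2}\phi\|^2\le\kappa\|\phi\|_-^2\le Cg^2$. In particular
$(\Omega,\phi)\ge1/2$ for small $g$.

\emph{Energies.} Let $\sigma'<\sigma$. Use $\psi_{P,\sigma}\in\F_\sigma^+$ as a
trial vector for $H_{P,\sigma'}$, and $\psi_{P,\sigma'}$ as a trial vector for
$H_{P,\sigma}$. With Lemma \ref{pull} this gives
\[
0\le E_\sigma(P)-E_{\sigma'}(P)
\le2\int_{\sigma'\le|k|<\sigma}v_{\sigma'}(k)\,\|a(k)\psi_{P,\sigma'}\|\,dk
\le C(\sigma-\sigma').
\]
Since $\nu<1$ was arbitrary, this bound and (b) hold on a slightly larger ball.
Taylor's formula with step $s$ then gives
$|\nabla E_\sigma-\nabla E_{\sigma'}|\le C(\sigma-\sigma')/s+Cs$ on $\Sigma$.
Choose $s=c(\sigma-\sigma')^{1/2}$.

\emph{Vectors.} Let primes denote the objects belonging to $(P',\sigma')$, and put
$d=|P-P'|+|\sigma-\sigma'|^{1/2}$. We have just shown that $|u-u'|\le Cd$.
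Consequently
\[
|\omega_u-\omega_{u'}|\le Cd\,|k|,\qquad
\|(1+|k|^{-1/2})\,k(f-f')\|+\Big|\int k(f^2-f'^2)\,dk\Big|\le Cd .
\]
By (i), $\|(\Pi-\Pi')\xi\|\le Cd\,\|(H_f+1)^{1/2}\xi\|$. It follows that
\[
|(\xi,(T-T')\xi)|\le Cd\,(\xi,(T+1)\xi),
\]
and the same holds with $T'$ on the right. Taking $\xi=\phi$ gives $e'\le e+Cd$.
Taking $\xi=\phi'$ then gives $(\phi',(T-e)\phi')\le Cd$.

Now let $\xi=\phi'-\lambda\phi$, where
$\lambda=(\Omega,\phi')/(\Omega,\phi)\in(0,2]$. By \eqref{dual}, \eqref{unif} and
\eqref{poinc},
\[
\|\xi\|^2\le\|\xi\|_-\,\|K^{1/2}\xi\|\le Cg\,d^{1/2}.
\]
Both $\phi$ and $\phi'$ are unit vectors, so $|1-\lambda|\le\|\xi\|$. Therefore
$\|\phi-\phi'\|\le2\|\xi\|\le Cg^{1/2}d^{1/4}$.
\end{proof}

\begin{remark}
Formula \eqref{T} defines a closed form also for $\sigma=0$ and $u=\nabla E(P)$.
The comparison of forms above, with lower semicontinuity, shows that $\phi_P$ is
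a ground state of it. Lemma \ref{soft} holds for $\sigma=0$ with the same proof,
and shows that this ground state is unique.
\end{remark}

\part{Scattering theory}

This part uses only Theorem \ref{A}, its consequence \eqref{bilip}, and two
elementary estimates proved in the Appendix. The vector $\Psi_G(t)$ has the right
norm, but is awkward to differentiate in $t$. A sum over cells with fixed
velocities is easy to differentiate. We show that the two are close, and apply
Cook's method to the cell sum on each interval $[t,2t]$.

Throughout, $t\ge1$. Constants may now depend on $\kappa_1$, on the test
functions and on the exponents. They never depend on $t$, on $\sigma$, or on the
size of the cells.

\section{Approximating vectors}

Let $0<\sigma<\kappa_1$ and $\Lambda=1+\log(\kappa/\sigma)$. For
$|u|,|u'|\le\nu_1$,
\begin{equation}\label{flog}
\|f_{u,\sigma}\|\le C\Lambda^{1/2},\qquad
\|f_{u,\sigma}-f_{u',\sigma}\|\le C\Lambda^{1/2}|u-u'|,
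\end{equation}
and the same holds for $h_{u,\sigma}$. By (ii),
$Y_\sigma(u)=W(e^{-i|k|t}h_{u,\sigma})\,W(-e^{-ik\cdot x}f_{u,\sigma})$. So
\eqref{weyl} gives
\begin{equation}\label{Ylip}
\|(Y_\sigma(u)-Y_\sigma(u'))\xi\|\le C\Lambda\,|u-u'|\,\|\xi\|_N .
\end{equation}
Next, $Y_0(u)=Y_\sigma(u)\,e^{i(\theta_0-\theta_\sigma)}W(y_0-y_\sigma)$. Both
$|\theta_0-\theta_\sigma|$ and $\|y_0-y_\sigma\|$ are at most $C\sigma(t+|x|)$.
Hence
\begin{equation}\label{Ycut}
\|(Y_0(u)-Y_\sigma(u))\xi\|\le C\sigma(t+|x|)\,\|\xi\|_N .
\end{equation}

Divide a cube $V\subset\Sigma$ into equal cubes $\Gamma_j$ of small side $\ell$.
There are at most $C\ell^{-3}$ of them. Let $u_j$ be the value of
$\nabla E_\sigma$ at the centre of $\Gamma_j$. Let $G_j$ be functions vanishing
outside $\Gamma_j$, whose suprema and Lipschitz constants on $\Gamma_j$ are
bounded by a fixed constant. Define
\begin{gather*}
\psi_j(t)=U(e^{-itE_\sigma}G_j\psi_{\cdot,\sigma}),\qquad
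\phi_j(t)=U(e^{-itE_\sigma}G_j\phi_{\cdot,\sigma}),\\
Z(t)=e^{iHt}\sum_jW(e^{-i|k|t}h_{u_j,\sigma})\,\psi_j(t).
\end{gather*}

We say that $\Xi\in L^2(\R^3;\F)$ is \emph{$M$-regular} if it is supported in
$\Sigma$ and
\[
\|\Xi\|\le M,\qquad\|\Xi(\cdot-q)-\Xi\|\le M|q|^{1/4}\quad\text{for all }q .
\]
The symmetric difference of a cube in $\Sigma$ and its translate by $q$ has
volume at most $C\min(|q|,1)$. So by Theorem \ref{A}(c), the function
$G_j\phi_{\cdot,\sigma}$ is $C$-regular, and so is $G\phi_{\cdot,0}$ for
admissible $G$. Since
$\psi_{P,\sigma}=W(-f_{\nabla E_\sigma(P),\sigma})\phi_{P,\sigma}$, the bounds
\eqref{weyl} and \eqref{flog} show that $G_j\psi_{\cdot,\sigma}$ is
$C\Lambda$-regular.

\subsection{Control of the cell sums}

\begin{lemma}\label{cells}
With $G'=\sum_jG_j$,
\[
\|Z(t)-\Psi_{G'}(t)\|\le
C\big(\Lambda\ell+\Lambda\ell^{-7/2}t^{-1/4}+\sigma^{1/8}+\sigma t\big).
\]
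\end{lemma}

\begin{proof}
Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ for $|u|\le1/m$ and to
$0$ for $|u|\ge2/m$. Let $\chi_j$ be multiplication by $\chi((x/t-u_j)/\ell)$.
For small $\ell$, we have $u_t(x)=x/t$ on the support of $\chi_j$.

By the lower bound in \eqref{bilip}, the points $u_j$ are at least $\ell/(2m)$
apart. So each $x$ lies in the supports of at most $C$ of the $\chi_j$. By the
upper bound, $\chi((\nabla E_\sigma-u_j)/\ell)=1$ on $\Gamma_j$. So Lemma
\ref{vel} gives
\begin{equation}\label{loc}
\|(1-\chi_j)\psi_j\|+\|(1-\chi_j)\phi_j\|\le C\Lambda\ell^{-1/2}t^{-1/4}.
\end{equation}

Put $W_j=W(e^{-i|k|t}h_{u_j,\sigma})$ and
$R_j=W_j\psi_j-Y_\sigma(u_t(x))\phi_j$. Both unitaries commute with $\chi_j$, so
\eqref{loc} also bounds $\|(1-\chi_j)R_j\|$. To bound $\chi_jR_j$, write
\[
R_j=W_j\big[\psi_j-W(-e^{-ik\cdot x}f_{u_j,\sigma})\phi_j\big]
+\big[Y_\sigma(u_j)-Y_\sigma(u_t(x))\big]\phi_j .
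\]
By (iii), the first bracket is the image under $U$ of
\[
e^{-itE_\sigma(P)}G_j(P)\,
\big[W(-f_{\nabla E_\sigma(P),\sigma})-W(-f_{u_j,\sigma})\big]\phi_{P,\sigma}.
\]
By \eqref{weyl} and \eqref{flog}, its norm is at most $C\Lambda\ell\|G_j\|$. On
the support of $\chi_j$ we have $|u_t(x)-u_j|\le C\ell$. So \eqref{Ylip}, applied
at each $x$, bounds $\chi_j$ times the second term by
$C\Lambda\ell\|\phi_j\|_N\le C\Lambda\ell\|G_j\|$. The bounded overlap now gives
\[
\Big\|\sum_j\chi_jR_j\Big\|^2\le C\sum_j\|\chi_jR_j\|^2
\le C\Lambda^2\ell^2\sum_j\|G_j\|^2\le C\Lambda^2\ell^2 .
\]
Adding the $C\ell^{-3}$ terms $(1-\chi_j)R_j$, we obtain
\[
\Big\|e^{-iHt}Z(t)-Y_\sigma(u_t(x))\sum_j\phi_j\Big\|
\le C\big(\Lambda\ell+\Lambda\ell^{-7/2}t^{-1/4}\big).
\]

It remains to remove $\sigma$. First replace $Y_\sigma$ by $Y_0$. On $|x|\le t$
the error is at most $C\sigma t$, by \eqref{Ycut}. On $|x|>t$ every $\chi_j$
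vanishes, so the error is at most $2\sum_j\|(1-\chi_j)\phi_j\|$, which is
controlled by \eqref{loc}. Then replace $\sum_j\phi_j$ by $\Phi_{G'}(t)$. By
Theorem \ref{A}(c) and the unitarity of $Y(t)$, this costs at most
$C(\sigma^{1/8}+\sigma t)$.
\end{proof}

\subsection{Strong convergence}

For a one-meson function $F$, put $F_s=e^{-i|k|s}F$ and
\begin{equation}\label{varphi}
\varphi_F(x,s)=2\Re\int v_0(k)F(k)\,e^{i(k\cdot x-|k|s)}\,dk .
\end{equation}
Suppose that $F\in L^2$ has compact support. Then
$W(F_s)=e^{-iH_fs}W(F)e^{iH_fs}$ commutes with $p^2$ and preserves $D(H)$. By
(ii) we have, on $D(H)$ and for $0\le\sigma\le\kappa$,
\begin{equation}\label{duh}
\frac d{ds}\,e^{iHs}W(F_s)e^{-iH_\sigma s}
=ie^{iHs}W(F_s)\big[\varphi_F(x,s)+H-H_\sigma\big]e^{-iH_\sigma s}.
\end{equation}

\begin{lemma}\label{cook}
Let $G$ be admissible and $G_j=\one_{\Gamma_j}G$. With $\sigma$ and the partition
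held fixed, and for $t\le t'\le2t$,
\[
\|Z(t')-Z(t)\|\le C\ell^{-3}\big(\Lambda t^{-1/4}+\sigma t\big).
\]
\end{lemma}

\begin{proof}
Apply \eqref{duh} with $F=h_{u_j,\sigma}$ to $\psi_j(0)$, noting that
$e^{-iH_\sigma s}\psi_j(0)=\psi_j(s)$. This vector contains no mesons with
$|k|<\sigma$. Hence
\[
\|(H-H_\sigma)\psi_j(s)\|=\|v_0-v_\sigma\|\,\|G_j\|\le C\sigma .
\]
Replacing $h_{u_j,\sigma}$ by $h_{u_j,0}$ changes $\varphi_F$ by at most
$C\sigma$. After this replacement, Lemma \ref{wave} gives
$\|\varphi_F(x,s)\psi_j(s)\|\le C\Lambda s^{-5/4}$. Integrate over $[t,t']$ and
sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(a) Let $G$ be admissible, $t$ large and $t\le t'\le2t$. Choose $\sigma=t^{-2}$
and a partition with $\ell$ comparable to $t^{-1/18}$. Apply Lemma \ref{cells} at
the times $t$ and $t'$, and Lemma \ref{cook} between them. The result is
\[
\|\Psi_G(t')-\Psi_G(t)\|\le Ct^{-1/18}\log t .
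\]
Summing over the intervals $[2^nt,2^{n+1}t]$ proves convergence at the stated
rate. Admissible functions span a dense subspace of $L^2(\Sigma)$, and each map
$G\mapsto\Psi_G(t)$ is an isometry. So the limit exists for every $G$ and has
norm $\|G\|$.

(b) Let $\Si(z)=\int_0^zs^{-1}\sin s\,ds$ and $b=1-n\cdot u'$. Carrying out the
integrals over $r$ and $\tau$ gives
\[
\gamma_\sigma(u,u',t)=-g^2\int_{S^2}\frac{dn}{(1-n\cdot u)\,b}
\Big[\frac{\Si(bt^{1-\alpha})-\Si(b)}{1-\alpha}
-\Si(b\sigma t)+\Si(b\sigma)\Big].
\]
The function $\Si$ is bounded, and $|\partial_b\Si(b\lambda)|\le1/b$ for every
$\lambda$. So $\gamma_\sigma$ is Lipschitz on $|u|,|u'|\le\nu$, uniformly in
$\sigma$ and $t$. Therefore the functions
\[
G_j=e^{i\gamma_\sigma(u_j,\nabla E_\sigma,t)}\one_{\Gamma_j}G
\]
are allowed in Lemma \ref{cells}, and for them $Z(t)=\psi_G(t)$. Here
$\sigma=t^{-\beta}$ and $\ell$ is comparable to $t^{-\epsilon}$. Since $\beta>1$
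and $\epsilon<1/14$, the lemma bounds $\|\psi_G(t)-\Psi_{G'}(t)\|$ by a negative
power of $t$.

Now define the Lipschitz function
\[
\gamma_\infty(P)=-\frac{g^2}{1-\alpha}\int_{S^2}
\frac{\pi/2-\Si(1-n\cdot\nabla E(P))}{(1-n\cdot\nabla E(P))^2}\,dn .
\]
For $z>0$ we have $|\Si(z)-\pi/2|\le C/z$ and $|\Si(z)|\le z$. Hence
\[
\|G'-e^{i\gamma_\infty}G\|\le C\big(\ell+\sigma^{1/2}+t^{\alpha-1}+\sigma t\big).
\]
Since $G\mapsto\Psi_G(t)$ is an isometry, the claim follows from (a), applied to
the admissible function $e^{i\gamma_\infty}G$.
\end{proof}

\section{Scattering subspaces and asymptotic observables}

We first obtain the limits on the vectors $\Psi_G^\out$, using that $Y(t)$
commutes with $x$. We then extend them by identities that hold at finite $t$.

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Limits on $\Psi_G^\out$.} Let $G$ be admissible and $\Theta$ smooth. By
Lemma \ref{vel},
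\[
\|\Theta_t\Psi_G(t)-\Psi_{\Theta(\nabla E)G}(t)\|
=\|\Theta(x/t)\Phi_G(t)-\Phi_{\Theta(\nabla E)G}(t)\|\to0 .
\]
Hence $\Theta_t\Psi_G^\out\to\Psi^\out_{\Theta(\nabla E)G}$.

For the field, use \eqref{duh} with $\sigma=0$ and $F=\mu$. Since $\varphi_\mu$
is bounded, the integrated identity holds on all of $\Hi$. By Lemma \ref{wave}
and Theorem \ref{B}(a),
\[
\|\varphi_\mu(x,s)e^{-iHs}\Psi_G^\out\|
\le\frac Cs\|\Psi_G^\out-\Psi_G(s)\|+\|\varphi_\mu(x,s)\Phi_G(s)\|
\le Cs^{-1-1/20}.
\]
This is integrable, so $W_t(\mu)\Psi_G^\out$ converges. The operators are
uniformly bounded in $t$. So both limits extend by density to all
$G\in L^2(\Sigma)$, and the first extends to all continuous $\Theta$ of compact
support.

\emph{Extension to $\Hi^\out$.} Write $S=S(\tau,x_0)$. At finite times,
\begin{gather*}
W_t(\mu)W_t(\mu')=e^{-i\Im(\mu,\mu')}W_t(\mu+\mu'),\qquad
[\Theta_t,W_t(\mu)]=0,\\
S^*W_t(\mu)S=W_{t+\tau}(e^{i|k|\tau+ik\cdot x_0}\mu).
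\end{gather*}
Also $\|S^*\Theta_tS-\Theta_{t+\tau}\|\to0$, because
$\Theta((x+x_0)/t)-\Theta(x/(t+\tau))\to0$ uniformly in $x$. These relations show
that both limits exist on every vector $SW^\out(\mu')\Psi_G^\out$, and map it to
a vector of the same form. Thus the limits exist on $\Hi^\out$ and leave it
invariant. The relations pass to the limit and give the commutativity, (a) and
(b).

\emph{Continuity.} Let $\mu$ be supported in $|k|\ge\delta$, and write
$\mu_t=e^{-i|k|t}\mu$. By (ii),
\[
Y(t)^*W(\mu_t)Y(t)=e^{2i\Im(y_0,\mu_t)}W(\mu_t).
\]
Uniformly in $x$ and $t$ we have $|y_0(k)|\le C|k|^{-3/2}\one_{|k|\le\kappa}$, so
$|(y_0,\mu_t)|\le C_\delta\|\mu\|$. Together with \eqref{weyl} and
$\|\Phi_G(t)\|_N\le C\|G\|$, this gives
\[
\|(W^\out(\mu)-1)\Psi_G^\out\|\le C_\delta\|\mu\|\,\|G\| .
\]
The Weyl relations and the covariance under $S$ then give (c).
\end{proof}

\appendix
\section{Two propagation estimates}

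In this appendix $0\le\sigma\le\kappa$, $t\ge1$, and
$\Xi_t=U(e^{-itE_\sigma}\Xi)$. The bounds \eqref{bilip} hold also for $\sigma=0$,
by Theorem \ref{A}(c).

\begin{lemma}\label{vel}
Let $\chi\in C_0^\infty(\R^3)$, $u_0\in\R^3$, $0<\ell\le1$ and
$\chi_\ell(u)=\chi((u-u_0)/\ell)$. If $\Xi$ is $M$-regular, then
\[
\big\|\chi_\ell(x/t)\,\Xi_t-(\chi_\ell(\nabla E_\sigma)\Xi)_t\big\|
\le C_\chi M\ell^{-1/2}t^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $\lambda\in\R^3$ and $q=\lambda/t$. By (iii), the vector
$e^{i\lambda\cdot x/t}\Xi_t-(e^{i\lambda\cdot\nabla E_\sigma}\Xi)_t$ is the image
under $U$ of
\[
e^{-itE_\sigma(P-q)}\,\Xi(P-q)
-e^{-itE_\sigma(P)+i\lambda\cdot\nabla E_\sigma(P)}\,\Xi(P).
\]
If $P$ and $P-q$ both lie in $\Sigma$, the two exponents differ by at most
$C\lambda^2/t$, by \eqref{bilip}. Otherwise one of the two terms vanishes, and
the norm of the expression is $\|\Xi(P-q)-\Xi(P)\|$. So its $L^2$ norm is at most
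\[
M|q|^{1/4}+M\min(2,C\lambda^2/t)\le CM(1+|\lambda|)^{1/2}t^{-1/4}.
\]
Integrate against the Fourier transform of $\chi_\ell$, using
$\int|\widehat{\chi_\ell}(\lambda)|(1+|\lambda|)^{1/2}d\lambda
\le C_\chi\ell^{-1/2}$.
\end{proof}

\begin{lemma}\label{wave}
Let $F=h_{u,0}$ with $|u|\le\nu$, or let $F\in C_0^\infty(\R^3\setminus0)$. Then
$\sup_x|\varphi_F(x,t)|\le C/t$. If $\Xi$ is $M$-regular and vanishes for
$|P|<\delta$, then
\[
\|\varphi_F(x,t)\,\Xi_t\|\le C_\delta Mt^{-5/4}.
\]
The constants are uniform in $u$.
\end{lemma}

\begin{proof}
In polar coordinates, \eqref{varphi} reads
\[
\varphi_F(x,t)=\Re\int_{S^2}\int_0^{\kappa'}w(r,n)\,e^{ir(n\cdot x-t)}\,dr\,dn .
\]
Here $\kappa'$ is $\kappa_1$ or $\kappa$, the function $w$ is smooth on
$[0,\kappa']\times S^2$, and $w_0=w(0,\cdot)$ is real. Indeed, in the first case
$w=g^2/(1-n\cdot u)$, and in the second $w$ vanishes near $r=0$. Write
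$w=w_0+rw_1$ and put
\[
J(n,s)=w_0(n)\Big(\Si(\kappa's)+\frac\pi2\Big)
+\Im\int_0^{\kappa'}w_1(r,n)\,e^{irs}\,dr .
\]
Then $\varphi_F(x,t)=\int_{S^2}(\partial_sJ)(n,n\cdot x-t)\,dn$. The functions
$J$, $\nabla_nJ$ and $\partial_sJ$ are bounded. For $s<0$ they are $O(1/|s|)$, by
one integration by parts. In particular $|\varphi_F|\le C/t$ for $|x|\le t/2$.

For $x\ne0$, let $\vartheta$ be the angle between $n$ and $x$, so that
$s=|x|\cos\vartheta-t$. Along each meridian,
\[
\sin\vartheta\;\partial_sJ
=\frac1{|x|}\Big(\partial_\vartheta J-\frac{dJ}{d\vartheta}\Big),
\]
where $\partial_\vartheta$ acts on the first argument only and $d/d\vartheta$ is
the total derivative. Integration over the sphere gives
\[
|\varphi_F(x,t)|\le\frac C{|x|}\,\sup_{n,\ s\le|x|-t}\big(|J|+|\nabla_nJ|\big).
\]
This is at most $C/t$ for $|x|\ge t/2$, which proves the first claim. On a shell
$\eta t\le|x|\le(1-\eta)t$ it is at most $C_\eta/t^2$.

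By \eqref{bilip}, $\delta/(2m)\le|\nabla E_\sigma|\le\nu$ on the support of
$\Xi$. Choose a smooth $\chi$ with $0\le\chi\le1$ that equals $1$ on this range
and is supported in some shell $\eta\le|u|\le1-\eta$. By Lemma \ref{vel},
\[
\|\varphi_F\Xi_t\|\le C_\eta t^{-2}M+Ct^{-1}\|(1-\chi(x/t))\Xi_t\|
\le C_\delta Mt^{-5/4}.\qedhere
\]
\end{proof}

\end{document}
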